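# Total travel time spreads in weakly random sound channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray travel times are studied in a single realization of a sound channel whose range-independent profile carries a random perturbation of size $\epsilon$. Existing theory estimates the spread produced by typical rays. Here the set of travel times of *all* rays in a band of nonaxial refracted rays is determined to leading order, directly from the ray equations, for $\epsilon^{-2/3}\ll r\lesssim\epsilon^{-4/3}$. On these scales the action $I$ is proved to obey a sharp speed limit $\kappa|\omega'|^{1/3}\epsilon^{4/3}$, where $2\pi/\omega(I)$ is the double loop range and $\kappa>0$ depends only on the spectrum of the perturbation along the ray. Every action history that respects the limit is followed by some ray. Consequently, the eigenrays with a given identifier fill a time interval with one end at the unperturbed arrival. Its length is $\kappa^2|\omega'|^{5/3}\epsilon^{8/3}r^3/24$ for $r\ll\epsilon^{-4/3}$, and is given by quadratures for $r\sim\epsilon^{-4/3}$. Sharp laws for two unconstrained spreads, and for the range at which timefront branches begin to overlap, also follow.

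## I. Introduction

In the AET experiment, early arrivals at a range of 3252 km were resolved and identified with ray paths [1]. Simulations [2] indicate that each such arrival is a cluster of a very large number of chaotic eigenrays. The members of a cluster share an identifier, i.e., a launch direction and a number of turning points. The total time spread of a cluster is hard to compute, because a complete set of eigenrays is extremely difficult to find. Even the incomplete set found in Ref. [2] had a spread about ten times that of the synthesized pulse.

Beron-Vera and Brown [3] argued, from perturbation expansions and simulations, that three measures of time spread are largely controlled by $\omega'=d\omega/dI$. For eigenrays their estimate, also obtained by Virovlyansky [4], is

$$\Delta T\approx\tfrac12\,\omega'(\tilde I)\int_0^r[I(\rho)-\tilde I]^2\,d\rho, \tag{1}$$

where $\tilde I$ is the action of the unperturbed eigenray. Equation (1) converts an action history into a travel time, but does not say which histories occur. The usual closure treats $I$ as a diffusion [4,5], and gives a bias and an r.m.s. spread of order $|\omega'|\epsilon^2r^2$. Later statistical theories treat modal pulses and finite frequencies [6–8]. To our knowledge, none of this work locates the first and last eigenrays of a cluster.

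We determine which histories occur, without assuming an apex or Markov approximation. The main consequence is that, for $\epsilon^{-2/3}\ll r\ll\epsilon^{-4/3}$, the delays of the eigenrays in a cluster fill the interval between zero and

$$\Delta T_{\rm ext}=\operatorname{sgn}(\omega')\,\frac{\kappa^2}{24}\,|\omega'|^{5/3}\epsilon^{8/3}r^3 . \tag{2}$$

This holds in a single realization, with probability tending to one as $\epsilon\to0$.

The mechanism has a counterpart in stochastic flows. Cranston, Scheutzow and Steinsaltz [9] showed that exceptional points of an advected curve move ballistically although typical points diffuse. Dolgopyat, Kaloshin and Koralov [10] proved a limit shape theorem for periodic flows. Biskamp [11] characterized the limiting set of trajectories of planar isotropic flows by a Lipschitz condition. Those theorems do not apply to rays, for which the limiting noise acts on one coordinate only and the shear is unbounded. We also need estimates that are uniform in $\epsilon$, and rays that hit the receiver exactly.

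Section II gives the equations and assumptions. Section III establishes the speed limit and its sharpness. Unconstrained spreads are derived in Sec. IV and the constrained spread in Sec. V. Consequences and limitations are discussed in Sec. VI.

## II. Background

### A. Theory

Let the sound speed be $c=C(z)+\epsilon\mu(z,r)$. In the action–angle variables of the smooth background $C$, the one-way Hamiltonian $-\sqrt{c^{-2}-p^2}$ becomes $\bar H(I)+\delta\bar h(I,\vartheta,r)$. With $\omega=\bar H'>0$, the exact ray and travel time equations are [3,4]

$$\frac{dI}{dr}=-\frac{\partial\,\delta\bar h}{\partial\vartheta},\qquad
\frac{d\vartheta}{dr}=\omega+\frac{\partial\,\delta\bar h}{\partial I},\qquad
\frac{dT}{dr}=I\frac{d\vartheta}{dr}-\bar H-\delta\bar h+\frac{d}{dr}(G-I\vartheta). \tag{3}$$

The generating function $G(z,I)$ satisfies $\vartheta=\partial G/\partial I$ and gains $2\pi I$ per double loop, so $G-I\vartheta$ is bounded. Expanding in $\epsilon$,

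$$\delta\bar h=\epsilon V+O(\epsilon^2),\qquad V=-\frac{\mu}{C^3\bar H}=\sum_kV_k(I,r)e^{ik\vartheta}. \tag{4}$$

Scattering is described by the nonnegative spectral values

$$R_k(I)=2k^2\int_{-\infty}^{\infty}\langle V_k(I,\rho)V_k^*(I,0)\rangle\,e^{ik\omega\rho}\,d\rho,\qquad k\ge1, \tag{5}$$

where $\langle\cdot\rangle$ is the ensemble average. We set

$$R(x)=\sum_{k\ge1}R_k\cos kx,\qquad B=\sum_{k\ge1}R_k,\qquad B_2=\sum_{k\ge1}k^2R_k . \tag{6}$$

The product $\epsilon^2B$ is the action diffusivity of Ref. [4].

We fix a compact interval $\mathcal I$ of actions and assume the following on a neighborhood of it.

1. The action–angle variables are smooth and $\omega'\neq0$. The source and receiver depths lie strictly between the turning depths.
2. The field $\mu$ has zero mean and is stationary in $r$. It and its first four $z$-derivatives are continuous and bounded by a nonrandom constant. For some $\ell$ and every $r_0$, its restrictions to $r\le r_0$ and $r\ge r_0+\ell$ are independent.
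3. The scattering does not vanish: $B>0$.

A finite sum of smooth vertical modes, with bounded amplitudes of finite dependence range, is the basic example. Assumption 2 gives $\sum k^6R_k<\infty$, and Eq. (4) may be differentiated twice in $(I,\vartheta)$.

The results concern rays whose action stays in $\mathcal I$. We may therefore cut off $\delta\bar h$ smoothly outside a neighborhood of $\mathcal I$. The ray equations then define an area-preserving flow on an annulus with invariant boundary circles.

Below, $K$ denotes constants independent of $\epsilon$, and "w.h.p." means with probability tending to one as $\epsilon\to0$. Random $O$ and $o$ terms are understood in probability, uniformly over the rays considered.

### B. A local model of ray scattering

Section III C shows that over ranges of order $\epsilon^{-2/3}$, the familiar focusing scale of weakly random media [12], the ray equations reduce to

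$$dx=a\,u\,dt,\qquad du=F(x,dt),\qquad
F=\sum_{k\ge1}\sqrt{R_k}\,[W_k(t)\cos kx+\tilde W_k(t)\sin kx]. \tag{7}$$

Here $x$ is an angle, $a=\omega'$, and the $W_k,\tilde W_k$ are independent standard Brownian motions. In terms of $q=u-F(x,t)$, Eq. (7) is the ordinary Hamiltonian system

$$\dot x=a(q+F),\qquad \dot q=-aF_x\,(q+F). \tag{8}$$

Its solutions form a flow of diffeomorphisms of the cylinder.

On an interval $0\le t\le L$, let $\|F\|$ be the largest $C^2$ norm of $F(\cdot,t)$. The flow depends continuously on $F$ in this norm, uniformly for bounded $u(0)$. Gronwall's inequality gives

$$|u(t)|\le(|u(0)|+\|F\|)\,e^{|a|L\|F\|}. \tag{9}$$

The right side has finite moments because $\|F\|$ has Gaussian tails.

Along each solution, $u$ is a Brownian motion of variance $Bt$. The flow after a stopping time is an independent copy of the original flow. Its law is unchanged by $(x,u)\mapsto(-x,-u)$. Its law is also unchanged in the frame of a freely moving point $(x_0+au_0t,u_0)$, since that change of frame only rotates each pair $(dW_k,d\tilde W_k)$.

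## III. A speed limit for the action variable

In Secs. III A and III B we take $a=1$.

### A. Growth rate in the local model

Let $M(t)$ be the largest value of $u$ on the image of the circle $u=0$. Solutions that start below this circle remain below its image, and so have $u\le M(t)$. The image always meets $u=0$. Indeed, it is a simple curve around the cylinder on which the Poincaré invariant $\oint q\,dx=\oint u\,dx$ vanishes.

Restarting at time $t$ from the circle $u=M(t)$ gives $M(t+s)\le M(t)+\tilde M(s)$, where $\tilde M$ is an independent copy of $M$. Hence $\langle M\rangle$ is subadditive, and

$$\kappa=\lim_{t\to\infty}\frac{\langle M(t)\rangle}{t}=\inf_{t>0}\frac{\langle M(t)\rangle}{t} \tag{10}$$

exists. It depends only on the $R_k$.

Moreover, $M(t)/t\to\kappa$ in mean. To see this, bound $M(t)$ by a sum of independent copies of $M(L)$ and a remainder of bounded mean. The law of large numbers gives $\limsup\langle(M(t)/t-\kappa)^+\rangle\le\langle M(L)\rangle/L-\kappa$, which can be made arbitrarily small. The negative part has no larger mean, by Eq. (10).

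We next show that

$$0<\kappa\le B^{1/2}(2B_2)^{1/6}. \tag{11}$$

*Upper bound.* Let $(\xi_1,\xi_2)=\partial(x,u)/\partial x(0)$. Then $d\xi_1=\xi_2\,dt$ and $d\xi_2=\xi_1F_x(x,dt)$. Itô's formula gives

$$\frac{d}{dt}\langle\xi_1^2\rangle=2\langle\xi_1\xi_2\rangle,\qquad
\frac{d}{dt}\langle\xi_1\xi_2\rangle=\langle\xi_2^2\rangle,\qquad
\frac{d}{dt}\langle\xi_2^2\rangle=B_2\langle\xi_1^2\rangle .$$

Thus $\langle\xi_2^2\rangle\le Ke^{\Lambda_0t}$ with $\Lambda_0=(2B_2)^{1/3}$.

The martingales $\int F(x,dt)$ and $\int F_x(x,dt)$ have constant variance rates, and their covariation vanishes because $R'(0)=0$. By Lévy's theorem they are independent, and therefore so are $u$ and $\xi_2$.

For $g>0$, the maximum of $e^{gu}$ on the image of the circle is at most its value at one fixed starting point plus $\int ge^{gu}|\xi_2|\,dx(0)$. With Jensen's inequality,

$$e^{g\langle M(t)\rangle}\le e^{g^2Bt/2}\,(1+Kg\,e^{\Lambda_0t/2}).$$

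Hence $\kappa\le gB/2+\Lambda_0/(2g)$. Minimizing over $g$ gives the upper bound.

*Positivity.* We use the idea of Ref. [9] of following the better of two points. For two solutions with $u_1(0)-u_2(0)=1$, consider $\langle[u_2(1)-u_1(1)]^+\rangle$.

This quantity is positive for every initial separation in $x$. Choose $k$ with $R_k>0$, and a time in $(0,1)$ at which free motion gives $k(x_1-x_2)\notin2\pi\mathbb Z$. A short, strong impulse proportional to $\cos(kx+\phi)$ at that time makes $u_2>u_1$, for a suitable $\phi$. This forcing lies in the support of the Gaussian field $F$, and nearby forcings have the same effect. By continuity and compactness in the separation, the quantity is at least some $c_1>0$.

If $M(n)\ge1$, the image of the circle contains points at heights $M(n)$ and $M(n)-1$. Following them for unit time gives

$$\langle M(n+1)\rangle\ge\langle M(n)\rangle+c_1\Pr[M(n)\ge1].$$

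Since $M(n)$ is at least a centered normal variable of variance $Bn$, we obtain $\kappa\ge c_1/2$.

### B. Attainment of the growth rate by a path

A beam from a point source is an open path in phase space, and scattering folds it in an uncontrolled way. We need a result that does not depend on its shape.

*For every $\eta>0$ there is a $b>0$ such that, for all sufficiently large $L$, every continuous path $\gamma$ on which $u$ ranges over $[-b,0]$ satisfies*

$$\Big\langle\max_\gamma u(L)\Big\rangle\ge(\kappa-\eta)L. \tag{12}$$

The idea is that shear quickly winds $\gamma$ around the cylinder. With its ends in given positions on the cylinder, it can avoid the set of points about to be strongly accelerated for at most one winding number. Fix a large integer $n$.

*Winding.* Lift $\gamma$ to the plane and follow two of its points, with $u_1(0)=0$ and $u_2(0)=-b$. Put $X=x_1-x_2$ and $U=u_1-u_2$. Then $dX=U\,dt$, and $U$ is a martingale with variance rate $Q(X)=2[B-R(X)]$.

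For $n\le m<2n$, let $\tau_m$ be the first time at which $X=X(0)+2\pi m$. Let $\Omega_m$ be the event that this occurs before $U$ falls to $b/2$. If $b\ge8\pi n$, then $\tau_m\le1$ on $\Omega_m$.

While $U>b/2$, use the clock $\zeta=\int Q(X)\,dX$ and the variable $Y=\frac23U^{3/2}$. The clock is strictly increasing because $Q$ has isolated zeros. Itô's formula and a time change give

$$dY=dW(\zeta)+\frac{d\zeta}{6Y}, \tag{13}$$

with $W$ a standard Brownian motion. At $\tau_m$ the clock has the nonrandom value $4\pi Bm$.

The drift in Eq. (13) is $O(b^{-3/2})$, and the distance from $Y(0)$ to the stopping level grows like $b^{3/2}$. Hence $\Pr(\Omega_m)\to1$ as $b\to\infty$. By Girsanov's theorem, the law of $Y(\tau_m)$ differs by $o(1)$ in total variation from the normal law with mean $\frac23b^{3/2}$ and variance $4\pi Bm$. These errors do not depend on $\gamma$. The normal densities $f_m$ satisfy $f_m\le\sqrt2f_{2n}$.

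*Obstruction.* Given $b$, choose $S$ so that, with probability at least $1-1/n$, all solutions starting in $-b\le u\le0$ keep $|u|<S/2$ for $t\le1$.

For an independent copy of the flow, let $\mathcal Z$ be the set of initial points for which $u(L-1)\ge(\kappa-1/n)L$. This set is the preimage of a half cylinder, so it is connected and contains all points with sufficiently large $u$. Let $E$ be the event that $\mathcal Z$ meets the circle $u=-S$. By Sec. III A, $\Pr(E)\ge1-1/n$ for large $L$.

Define $\psi(X,U)$ as the probability that $E$ occurs and that $(0,0)$ can be joined to $(X,U)$ by a path in the planar strip $|u|<S$ whose projection avoids $\mathcal Z$. Then

$$\sum_{m\in\mathbb Z}\psi(X+2\pi m,U)\le1, \tag{14}$$

because the events in the sum are disjoint. If two of them occurred, the two paths would project to a closed curve in $|u|<S$ that avoids $\mathcal Z$ and has nonzero winding number. Such a curve separates $u=-S$ from the top of the cylinder, whereas $\mathcal Z$ connects them.

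Combining Eq. (14) with $f_m\le\sqrt2f_{2n}$ gives

$$\frac1n\sum_{m=n}^{2n-1}\big\langle\psi\big(X(\tau_m),U(\tau_m)\big)\mathbf 1_{\Omega_m}\big\rangle\le\frac{\sqrt2}{n}+o(1)\qquad(b\to\infty). \tag{15}$$

Since $0\le\psi\le1$, the error is uniform in $S$, $L$ and $\gamma$. Fix $b$ so that the right side is at most $3/n$ and $\Pr(\Omega_m)\ge1-1/n$. Then choose an $m$ whose term in the sum is at most $3/n$.

*Conclusion.* At time $\tau_m$, pass to the frame that moves freely from the position of point 2. The subsequent flow serves as the independent copy. Suppose that $\Omega_m$ and $E$ occur and that the bound $|u|<S/2$ holds. If the image of $\gamma$ misses $\mathcal Z$, it supplies a path of the kind counted by $\psi$.

Therefore, except with probability at most $6/n$, some point of $\gamma$ has $u\ge(\kappa-1/n)L-S/2$ at the stopping time $\min(\tau_m,1)+L-1\le L$. On the exceptional event the maximum is at least $u_1$, whose mean modulus is at most $\sqrt{BL}$. Being a maximum of martingales, $\max_\gamma u$ is a submartingale. Optional stopping now yields

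$$\Big\langle\max_\gamma u(L)\Big\rangle\ge\Big(1-\frac6n\Big)\Big[\Big(\kappa-\frac1n\Big)L-\frac S2\Big]-\sqrt{BL}.$$

Taking $n$ and then $L$ large proves Eq. (12).

### C. Passage to the ray equations

For general $a$, the variables $|a|^{2/3}t$, $|a|^{1/3}u$ and $\pm x$ reduce Eq. (7) to the case $a=1$. Equations (10) and (12) therefore hold with $\kappa$ replaced by

$$v(I)=\kappa(I)\,|\omega'(I)|^{1/3}. \tag{16}$$

Put $\sigma=\epsilon^{2/3}$. Near an action $J$ and a range $r_0$, write

$$r=r_0+t/\sigma,\qquad I=J+\sigma u,\qquad\vartheta=x+\omega(J)(r-r_0).$$

Define $F^\epsilon=0$ for $t\le\sigma\ell$, and afterwards

$$F^\epsilon(x,t)=-\epsilon^{1/3}\int_\ell^{t/\sigma}V_\vartheta\big(J,\,x+\omega(J)\rho,\,r_0+\rho\big)\,d\rho .$$

This field is independent of the medium up to $r_0$. Equations (3) become

$$\begin{aligned}
\dot x&=\omega'(J)u+O(\sigma u^2+\epsilon^{1/3}),\\
\dot u&=\partial_tF^\epsilon+O\big(\epsilon^{1/3}(1+|u|)\big)+O(\epsilon^{-1/3})\mathbf 1_{t<\sigma\ell}.
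\end{aligned} \tag{17}$$

The last term has integral $O(\epsilon^{1/3})$. Also $|\dot x|\le K(1+|u|)$, since $\sigma u$ is bounded.

Substitute $q=u-F^\epsilon$ and apply Gronwall's inequality for $t\le L$ and $|u(0)|\le b$. This gives $|u|\le Ke^{K\|F^\epsilon\|}$. It also shows that, for bounded $\|F^\epsilon\|$, the rays are uniformly within $O(\epsilon^{1/3})$ of the solutions of Eq. (8) driven by $F^\epsilon$.

To control $F^\epsilon$, cut its integral into pieces of length $\ell$. The even pieces are independent, centered and bounded by $K\epsilon^{1/3}$ in the Sobolev space $H^3$, and so are the odd pieces. Pinelis' inequality [13] states that a Hilbert space martingale with increments bounded by $d_j$ ever exceeds $A$ in norm with probability at most $2\exp(-A^2/2\sum d_j^2)$. It gives

$$\Pr\Big[\sup_{s\le t'\le t}\|F^\epsilon(t')-F^\epsilon(s)\|_{H^3}>A\Big]\le K\exp\Big[-\frac{A^2}{K(t-s)}\Big]. \tag{18}$$

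Incomplete pieces are covered by the bound $\|\partial_tF^\epsilon\|_{H^3}\le K\epsilon^{-1/3}$. By Kolmogorov's criterion and the compact embedding $H^3\subset C^2$, the family $F^\epsilon$ is tight.

The Fourier coefficients of $F^\epsilon$ are sums of uniformly small one-dependent variables, so they are asymptotically jointly Gaussian [14]. Covariances between harmonics $k\ne l$ contain the factor $e^{i(k-l)\omega\rho}$ and average to zero. The variance of harmonic $k$ tends to $R_{|k|}t/2$, and disjoint increments become independent. Thus, as $\epsilon\to0$ and $J\to\hat J$, the field $F^\epsilon$ converges in law to the field $F$ of Eq. (7) at $\hat J$.

Realize this convergence almost surely by Skorokhod's theorem. The flows then converge uniformly on $|u(0)|\le b$, so maxima over subsets of this annulus converge uniformly in the subset. Equation (18) supplies uniform integrability.

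Write $\hat v=v(\hat J)$ and fix a small $\eta>0$. We conclude that there are $b$, $L$ and a neighborhood $\mathcal N$ of $\hat J$ for which the following statements hold. They are valid for $J\in\mathcal N$ and small $\epsilon$, conditionally on the medium up to $r_0$.

- (a) The maximum of $u(L)$ over the circle $u(0)=0$ has mean at most $(\hat v+\eta)L$.
- (b) Its maximum over any path on which $u(0)$ ranges over $[-b,0]$ has mean at least $(\hat v-\eta)L$.
- (c) The supremum of $|u(t)|$ over $t\le L$ and $|u(0)|\le b$ has mean square at most $K$.

The mirror statements for minima hold as well. We call a range interval of length $L/\sigma$ a block. Iteration over blocks gives the next result.

*The function $v$ is continuous. For every $\eta>0$ there is a $d>0$ such that, if $\sigma\Delta r\to\infty$, $\sigma^2\Delta r\le d$ and $\sigma\ll w\ll\sigma^2\Delta r$, the following hold w.h.p., conditionally on the medium up to $r_0$. The probability bounds are uniform in $J\in\mathcal I$ and in the path.*

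**(P1)** *Every ray with $I(r_0)\le J$ has $I\le J+[v(J)+\eta]\sigma^2\Delta r$ throughout $[r_0,r_0+\Delta r]$. The mirror statement holds for $I(r_0)\ge J$.*

**(P2)** *Suppose a path of rays is chosen using only the medium up to $r_0$, and its actions at $r_0$ fill an interval of length $w$ containing $J$. Then its actions at $r_0+\Delta r$ cover the interval with ends $J\pm[v(J)-\eta]\sigma^2\Delta r$.*

We first work with $J$ close to $\hat J$. The number of blocks is $N\sim\sigma\Delta r/L\to\infty$.

For (P1), set $J_0=J$. Let $J_{n+1}$ be the largest action at the end of a block among rays that begin it on the circle $I=J_n$. Area preservation makes this sequence nondecreasing. At the block ends it dominates all rays with $I(r_0)\le J$. Stop it if it leaves $\mathcal N$.

By (a), its drift per block is at most $(\hat v+\eta)\sigma L$. By (c) and Kolmogorov's inequality, its martingale part is uniformly $O(\sigma\sqrt N)$. By (c) and a union bound, so is the largest excursion within any block. This proves (P1) with speed $\hat v+2\eta$. If $d$ is small, it also shows that the sequence stays in $\mathcal N$ w.h.p.

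For (P2), let $J_n^\pm$ be the largest and smallest actions on the path after $n$ blocks. Stop if $J_n^+-J_n^-<\sigma b$, or if either leaves $\mathcal N$. The latter is excluded w.h.p. by (P1).

Before stopping, some subpath has action range $[J_n^+-\sigma b,J_n^+]$. Hence, by (b), the drift of $J_n^+$ is at least $(\hat v-\eta)\sigma L$. Its increment lies between the displacement of the top ray and the largest displacement from the circle $I=J_n^+$. By (c), the increment has mean square at most $K\sigma^2$. For the martingale part $m_n$, the Hájek–Rényi–Chow inequality [15] gives

$$\Pr\Big[|m_n|>\frac w4+\eta\sigma Ln\ \text{for some }n\Big]\le\sum_{n\ge1}\frac{K\sigma^2}{(w/4+\eta\sigma Ln)^2}\le\frac{4K\sigma}{\eta Lw}\to0. \tag{19}$$

So w.h.p. $J_n^+\ge J_0^+-w/4+(\hat v-2\eta)\sigma Ln$ up to and including the stopping index, and symmetrically for $J_n^-$. Their difference is then at least $w/2>\sigma b$, so stopping never occurs. A final incomplete block contributes $O(\sigma)$. This proves (P2) with speed $\hat v-3\eta$.

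At any $J$ near $\hat J$ the argument can also be centered on $J$ itself, with arbitrarily small tolerance. An attained speed cannot exceed a speed limit, so $|v(J)-\hat v|\le3\eta$. Hence $v$ is continuous. A finite cover of $\mathcal I$ and a relabeling of $\eta$ complete the proof.

### D. Action histories

From now on we take $\epsilon\to0$ with

$$\epsilon^{2/3}r\to\infty,\qquad\lambda=\epsilon^{4/3}r\to\lambda_0\in[0,\infty). \tag{20}$$

It follows that $r\lambda\to\infty$ and $\epsilon/\lambda\to0$. Let a reference action $\tilde I$ tend to an interior point $I_*$ of $\mathcal I$. The *history* of a ray is $y(s)=[I(sr)-\tilde I]/\lambda$ for $0\le s\le1$. A Lipschitz function $y$ is *admissible* if

$$I_*+\lambda_0y\in\mathcal I,\qquad|\dot y|\le v(I_*+\lambda_0y)\quad\text{a.e.} \tag{21}$$

It is *strictly admissible* if both conditions hold with a positive margin.

**Every history with bounded $y(0)$ is asymptotically admissible.** Set $s_i=i/n$ with $n$ large and fixed. Apply (P1) on each step, with $\Delta r=r/n$, at action levels spaced by at most $\eta\lambda/n$. The number of levels needed is bounded independently of $\epsilon$. Thus w.h.p. all the rays in question satisfy

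$$|y(s)-y(s_i)|\le\frac{v(I(s_ir))+3\eta}{n},\qquad s_i\le s\le s_{i+1}. \tag{22}$$

Now let $\eta\to0$ and $n\to\infty$. By the Arzelà–Ascoli theorem and the continuity of $v$, any sequence of such functions has a subsequence converging uniformly to an admissible function. Hence the histories are uniformly within $o(1)$ of the admissible set.

**Every strictly admissible $y$ is followed by a ray from the source.** Choose $w$ with $\sigma\ll w\ll\lambda$. Start with a beam, i.e., an interval of launch angles, whose actions fill an interval of length $w$ centered on $\tilde I+\lambda y(0)$.

For small $\eta$ and large $n$, (P2) shows that its actions at $s_1$ cover an interval of length $w$ centered on $\tilde I+\lambda y(s_1)$. By continuity, some sub-beam has exactly this action range. It can be selected using only the medium already traversed. Repeating this $n$ times gives, w.h.p., nested beams. By Eq. (22), every ray of the $i$th beam has a history within $K/n$ of $y$ on $[0,s_i]$.

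## IV. Unconstrained time spreads

Here $\lambda_0=0$. We consider a narrow beam centered on the launch action $I_0=\tilde I$, of action width $w$ with $\epsilon^{2/3}\ll w\ll\lambda$. All coefficients are evaluated at $I_0$. By Sec. III D, the limiting histories are exactly the functions with $y(0)=0$ and $|\dot y|\le v$. For these, $\int_0^1y\,ds$ ranges over $[-v/2,v/2]$.

### A. Extent along the timefront

Let $\Delta T$ be the travel time at range $r$, measured from that of the unperturbed central ray. Since $(I\omega-\bar H)'=I\omega'$, Eqs. (3) give

$$\Delta T=I_0\omega'\,r\lambda\int_0^1y\,ds+O(1+\epsilon r+r\lambda^2).$$

The error is $o(r\lambda)$, and $\Delta T$ is continuous in the launch angle. The values of $\Delta T$ therefore form an interval with ends

$$\pm\tfrac12\,\kappa I_0|\omega'|^{4/3}\epsilon^{4/3}r^2\,[1+o(1)]. \tag{23}$$

### B. Extent at fixed turning history and final depth

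Suppose the unperturbed central ray reaches the receiver depth at range $r$. Stop each perturbed ray at the range $r'$ where it reaches that depth after the same number of turns.

At range $r$ its angle variable exceeds the unperturbed value by $\omega'r\lambda\int y\,ds+o(r\lambda)$. By (P1), $d\vartheta/dr=\omega+o(1)$ up to range $2r$. Hence

$$r'-r=-\frac{\omega'}{\omega}\,r\lambda\int_0^1y\,ds+o(r\lambda).$$

This displacement adds $(I_0\omega-\bar H)(r'-r)+o(r\lambda)$ to the travel time. The total perturbation is $(\bar H\omega'/\omega)\,r\lambda\int y\,ds+o(r\lambda)$. Its values form an interval with ends

$$\pm\frac{\kappa|\bar H|}{2\omega}\,|\omega'|^{4/3}\epsilon^{4/3}r^2\,[1+o(1)]. \tag{24}$$

## V. Constrained time spread

### A. Travel time and the eigenray constraint

We again allow any finite $\lambda_0$. For a given identifier, let $G_{\rm s}(I)$ and $G_{\rm r}(I)$ be the values of $G$ at the source and receiver depths, on the branches that the identifier selects. The number of loops enters $G_{\rm r}$ only through a term linear in $I$. Thus $G_{\rm s}''$ and $G_{\rm r}''$ are bounded independently of $r$.

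A ray from the source has $\vartheta(0)=G_{\rm s}'(I(0))$. It is an eigenray with this identifier exactly when the *mismatch* $\vartheta(r)-G_{\rm r}'(I(r))$ vanishes. This is because turning points occur at $p=0$, i.e., at multiples of $\pi$ in $\vartheta$, and $\vartheta$ is increasing.

We take $\tilde I$ to be the action of the unperturbed eigenray. It and the unperturbed travel time satisfy

$$\omega(\tilde I)r=G_{\rm r}'(\tilde I)-G_{\rm s}'(\tilde I),\qquad\tilde T=G_{\rm r}(\tilde I)-G_{\rm s}(\tilde I)-\bar H(\tilde I)r.$$

With $\Delta I=I-\tilde I$, the last of Eqs. (3) integrates to

$$T=\int_0^r\Big(\Delta I\,\frac{d\vartheta}{d\rho}-\bar H-\delta\bar h\Big)d\rho+\big[G-\vartheta\,\Delta I\big]_0^r .$$

Insert the equation for $d\vartheta/d\rho$. Then apply $f(I)-\Delta I\,f'(I)=f(\tilde I)+O(\Delta I^2\max|f''|)$ to $G_{\rm s}$, $G_{\rm r}$ and $\delta\bar h$. For every eigenray, $\Delta T=T-\tilde T$ satisfies

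$$\Delta T=\int_0^rD(I)\,d\rho-\int_0^r\delta\bar h\big(\tilde I,\vartheta(\rho),\rho\big)\,d\rho+O\big((1+\epsilon r)\max\Delta I^2\big), \tag{25}$$

where

$$D(I)=\Delta I\,\omega(I)-\bar H(I)+\bar H(\tilde I)=\int_{\tilde I}^I(J-\tilde I)\,\omega'(J)\,dJ .$$

Equation (25) is a resummed form of Virovlyansky's expansion [4], with an error bound. It does not contain $\partial\,\delta\bar h/\partial I$, the term that could not be evaluated in Ref. [3].

The second integral must be bounded for all rays at once, since extreme rays are correlated with the medium. Put $x(\rho)=\vartheta(\rho)-\omega(\tilde I)\rho$ and

$$\Psi(x,\rho)=\int_0^\rho V\big(\tilde I,\,x+\omega(\tilde I)\rho',\,\rho'\big)\,d\rho'.$$

The argument for Eq. (18) gives $\sup(|\Psi|+|\Psi_x|)=O(r^{1/2})$. Along any ray,

$$\int_0^rV(\tilde I,\vartheta,\rho)\,d\rho=\Psi(x(r),r)-\int_0^r\Psi_x\,\frac{dx}{d\rho}\,d\rho .$$

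For bounded histories, $|dx/d\rho|\le K\lambda$. The second integral in Eq. (25) is therefore $O(\epsilon r^{3/2}\lambda+\epsilon^2r)$. Its ratio to $r\lambda^2$ is $O\big((\epsilon^{2/3}r)^{-1/2}+\epsilon^2/\lambda^2\big)$, which tends to zero.

The mismatch of any ray from the source equals $\int_0^r[\omega(I)-\omega(\tilde I)]\,d\rho+O(1+\epsilon r)$. Thus, for bounded histories, the mismatch is $r\lambda\,(\mathcal E[y]+o(1))$, and the delay of an eigenray is $r\lambda^2(\mathcal T[y]+o(1))$, where

$$\begin{aligned}
\mathcal E[y]&=\int_0^1ds\int_0^{y(s)}\omega'(I_*+\lambda_0\xi)\,d\xi,\\
\mathcal T[y]&=\int_0^1ds\int_0^{y(s)}\xi\,\omega'(I_*+\lambda_0\xi)\,d\xi .
\end{aligned} \tag{26}$$

### B. Histories of eigenrays

Let $\mathcal Y$ be the set of admissible functions with $\mathcal E[y]=0$. Each member vanishes somewhere, so $\mathcal Y$ is compact in the uniform norm. We show that the set of eigenray histories converges to $\mathcal Y$ in Hausdorff distance.

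Eigenray histories are bounded w.h.p. For $\lambda_0>0$ this is automatic. For $\lambda_0=0$, apply (P1) with $\Delta r=r$ at the levels $\tilde I\pm3v(I_*)\lambda$. A ray that starts beyond these levels stays on one side of $\tilde I$, at a distance of at least $v(I_*)\lambda$. Its mismatch cannot vanish. By Sec. III D and compactness, every eigenray history is therefore within $o(1)$ of $\mathcal Y$.

For the converse, introduce

$$\chi(y)=\int_0^y\frac{d\xi}{v(I_*+\lambda_0\xi)} .$$

The speed condition in Eq. (21) says that $\chi(y(s))$ has Lipschitz constant at most one. For a nonzero $y\in\mathcal Y$, multiply the positive and negative parts of $\chi(y)$ by $\beta_+$ and $\beta_-$ in $[0,1]$. Both parts are present, and their contributions to $\mathcal E$ are continuous, strictly monotone and of opposite sign. The pairs $(\beta_+,\beta_-)$ with $\mathcal E=0$ thus form a strictly increasing curve from $(0,0)$ to $(1,1)$. It follows that $\mathcal Y$ is connected and that its strictly admissible members are dense.

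Take a strictly admissible $y\in\mathcal Y$ and a rational $\bar s<1$ close to one. For small $c_2>0$, the functions

$$y^\pm(s)=y(s)\pm c_2\max(s-\bar s,0)$$

are strictly admissible, and $\mathcal E[y^+]$ and $\mathcal E[y^-]$ have opposite signs.

Run the nested beam construction for both functions, with $\bar s$ as a grid point and with the same choices up to $\bar s$. For large $n$, the common beam at $\bar s$ contains w.h.p. two rays whose mismatches have opposite signs. By Eq. (22), every ray in that beam stays within $K(1/n+1-\bar s)$ of $y$, and hence stays in $\mathcal I$. The mismatch is continuous in the launch angle, so the beam contains an exact eigenray.

Applying this to a finite net in $\mathcal Y$ proves the convergence. Consequently the set of values of $\Delta T/(r\lambda^2)$ converges to $\mathcal T[\mathcal Y]$. This is an interval with one end at zero, because $\mathcal Y$ is connected, contains $y=0$, and has $\operatorname{sgn}(\omega')\,\mathcal T\ge0$.

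### C. Width of a timefront branch

It remains to maximize $|\mathcal T|$ on $\mathcal Y$. For $\lambda_0=0$ the constraint is $\int y\,ds=0$, so

$$|\mathcal T|=\frac{|\omega'|}{4}\iint[y(s)-y(s')]^2\,ds\,ds'\le\frac{|\omega'|v^2}{4}\iint(s-s')^2\,ds\,ds'=\frac{|\omega'|v^2}{24}.$$

Equality holds for $y=\pm v\,(s-\frac12)$.

For $\lambda_0>0$, define $y^*$ by $\chi(y^*)=s-s_0$, clipped where the action would leave $\mathcal I$. Choose $s_0\in(0,1)$ so that $\mathcal E[y^*]=0$. We compare $y^*$ with any $y\in\mathcal Y$ by the single-crossing method of Karlin and Novikoff [16].

We may take $y$ to be nondecreasing. Rearrangement preserves $\mathcal E$ and $\mathcal T$. It also preserves admissibility, since $\chi(y)$ must spend a time of at least $\chi_2-\chi_1$ between any two of its values $\chi_1<\chi_2$.

The difference $\chi(y^*)-\chi(y)$ is nonpositive where $y^*$ rests at the lower edge. It is nondecreasing where $y^*$ moves, and nonnegative where $y^*$ rests at the upper edge. There is therefore an $\hat s$ such that $y^*\le y\le y(\hat s)$ before $\hat s$, and $y(\hat s)\le y\le y^*$ after it.

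The integrand of $\operatorname{sgn}(\omega')\,[\mathcal T-y(\hat s)\mathcal E]$ has derivative $[\xi-y(\hat s)]\,|\omega'|$, so it increases away from $y(\hat s)$. Since $\mathcal E$ vanishes for both functions, $|\mathcal T[y^*]|\ge|\mathcal T[y]|$. We have proved the main result.

**Theorem.** *Under assumptions 1–3 and in the limit (20), let the unperturbed eigenray with a given identifier have action $\tilde I$ tending to an interior point of $\mathcal I$. Consider the delays $\Delta T$ of all perturbed eigenrays that have this identifier and stay in $\mathcal I$. The Hausdorff distance between this set and the interval with ends $0$ and $\Delta T_{\rm ext}$ is $o(|\Delta T_{\rm ext}|)$ in probability. For $\lambda_0=0$,*

$$\boxed{\;\Delta T_{\rm ext}=\operatorname{sgn}(\omega')\,\frac{\kappa^2}{24}\,|\omega'|^{5/3}\epsilon^{8/3}r^3\;} \tag{27}$$

*with the coefficients evaluated at $\tilde I$. For $\lambda_0>0$, $\Delta T_{\rm ext}=r\lambda^2\,\mathcal T[y^*]$. If $y^*$ does not reach the edges of $\mathcal I$, this is equivalent to*

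$$\Delta T_{\rm ext}=\epsilon^{-4/3}\int_{I_1}^{I_2}\frac{D(I)}{v(I)}\,dI, \tag{28}$$

*where $I_1<\tilde I<I_2$ are determined by*

$$\int_{I_1}^{I_2}\frac{dI}{v(I)}=\epsilon^{4/3}r,\qquad\int_{I_1}^{I_2}\frac{\omega(I)-\omega(\tilde I)}{v(I)}\,dI=0 .$$

In Eq. (28) the action changes by an amount of order one, so the expansion behind Eq. (1) no longer applies. The theorem also strengthens the bias predicted in Refs. [3,4]. To leading order the entire cluster lies on the side of $\tilde T$ selected by $\operatorname{sgn}\omega'$, and it has no gaps.

## VI. Discussion and conclusions

Equations (23), (24) and (27) give the total extent of the three kinds of time spread considered in Ref. [3]. Each extent is nonrandom to leading order. The dependence on $\omega'$ is stronger than linear because shear enters twice. It converts changes of action into changes of travel time, and it stretches a beam so that some part of it keeps meeting favorable perturbations.

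The bound (11) gives a quantitative form to the link between travel time stability and ray stability noted in Ref. [3]. In the local model, the mean square separation of neighboring rays grows at the rate $\Lambda=(2\epsilon^2B_2\omega'^2)^{1/3}$ per unit range. Equations (11) and (27) give

$$|\Delta T_{\rm ext}|\le\frac{\Lambda r}{2}\cdot\frac{|\omega'|\epsilon^2Br^2}{12}. \tag{29}$$

The second factor is the mean bias obtained from Eq. (1) when $I$ is a Wiener process with range average $\tilde I$. The whole right side can be computed from the background profile and the covariance of the perturbation.

There is also a sharp threshold for identifying a ray by its arrival time. Treat the number $N$ of double loops as continuous. Since $\tilde T$ is stationary in $\tilde I$, we have $d\tilde T/dN=2\pi\tilde I$, while $d\tilde I/dN=O(1/r)$. Unperturbed arrivals that differ by one double loop are therefore separated by $2\pi\tilde I+o(1)$. Equating this with the modulus of Eq. (27) gives

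$$r_c=\left(\frac{48\pi\tilde I}{\kappa^2|\omega'|^{5/3}}\right)^{1/3}\epsilon^{-8/9}\;\ge\;\left(\frac{48\pi\tilde I}{|\omega'|\epsilon^2B\Lambda}\right)^{1/3}. \tag{30}$$

For fixed $r/r_c<1$, the time intervals occupied by the two clusters are disjoint w.h.p. For fixed $r/r_c>1$, they overlap w.h.p. A criterion based on the r.m.s. width [4] gives the longer scale $\epsilon^{-1}$.

The results have several limitations. They are asymptotic, with no rate of convergence. The coefficient $\kappa$ is characterized by Eq. (10) and bounded in Eq. (11), but is not evaluated in closed form. Near-axial rays, zeros of $\omega'$, rough boundaries and unbounded perturbation fields are excluded.

Finally, the theorem locates the geometric arrivals but does not give their intensities. A typical ray changes its action by only $O(\epsilon r^{1/2})$, so we expect the eigenrays near $\Delta T_{\rm ext}$ to be weak. How much of the interval is visible at a finite frequency remains open.
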